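# A Keldysh theorem and a separable contour formula for multiparameter eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf and Townsend proved a residue formula for analytic multiparameter matrix eigenvalue problems whose eigenvalues are simple. We extend it to arbitrary multiplicities and to holomorphic Fredholm operator functions. The residue is given explicitly by biorthogonal multivariate Jordan chains, as in Keldysh's theorem. The formula uses a new operator-valued Bochner–Martinelli kernel that separates over the equations. For a fixed number $d$ of equations of size $n$, the cost per quadrature node falls from $n^{d+1}$ to $n^3$, up to logarithms of the accuracy and conditioning. The quadrature converges exponentially at a rate independent of $n$.

## 1. Setting and previous results

Let $U\subset\mathbb C^d$ be open and let $H_1,\dots,H_d$ be Hilbert spaces. Let $P_i:U\to\mathcal L(H_i)$ be holomorphic, with values that are Fredholm of index zero. Square matrices are the main example. Put $H=H_1\otimes\dots\otimes H_d$ and
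$$Q_i=I\otimes\dots\otimes P_i\otimes\dots\otimes I,\qquad \sigma_i(z)=\inf_{\|x\|=1}\|P_i(z)x\|,\qquad \sigma^2=\sum_i\sigma_i^2 .$$
Since the index is zero, $\sigma_i$ is the same for $P_i$ and $P_i^*$, and it is positive exactly when $P_i$ is invertible.

A point $\lambda$ is an *eigenvalue* if $\sigma(\lambda)=0$. Its right and left eigenspaces are $\bigotimes_i\ker P_i(\lambda)$ and $\bigotimes_i\ker P_i(\lambda)^*$. Their common dimension $r_\lambda$ is the *geometric multiplicity*. Near $\lambda$, block elimination gives
$$P_i=\Phi_i\,(S_i\oplus I)\,\Psi_i, \tag{1}$$
where $\Phi_i,\Psi_i$ are holomorphic and invertible and $S_i$ is a holomorphic square matrix. Put $p_i=\det S_i$. For matrices one may take $p_i=\det P_i$. The *algebraic multiplicity* is $m_\lambda=\dim\mathcal O_\lambda/(p_1,\dots,p_d)$, where $\mathcal O_\lambda$ is the ring of holomorphic germs.

Let $D\Subset U$ be open with Lipschitz boundary, with no eigenvalue on $\partial D$. The set $\Lambda$ of eigenvalues in $D$ is compact and analytic, hence finite. Put $m=\sum_{\lambda\in\Lambda}m_\lambda$.

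**The best previous result.** For matrices, Graf and Townsend [GT] define
$$\operatorname{Res}_P(g,\lambda)=\frac1{(2\pi\mathrm i)^d}\int_{|\det P_1|=\dots=|\det P_d|=\varepsilon} g\,P_1^{-1}\otimes\dots\otimes P_d^{-1}\,dz. \tag{2}$$
Assuming that every $m_\lambda=1$, they evaluate (2) as a rank-one matrix and express its sum over $\Lambda$ as an integral over $\partial D$ [GT, Theorems 3.1–3.4]. Their kernel involves $(\sum_i Q_iQ_i^*)^{-1}$. For one pair of probe vectors it costs $O(2^dd^2n^{d+1})$ operations per node and $O(n^d)$ storage. They give no quadrature error bound. They do not attempt a multivariate Keldysh theorem, and they describe a matrix Bochner–Martinelli formula and a pseudospectral inclusion as difficult to obtain.

**Related results.** For $d=1$, arbitrary multiplicities are covered by Keldysh's theorem [MM], the Gohberg–Sigal theorem [GS] and Beyn's method [B]. The paper [BEG] treats one equation with an additional parameter. Grunenfelder and Košir [GK1, GK2] describe multiparameter root subspaces algebraically and express their dimensions by intersection multiplicities. Explicit local duality and trace formulas for finite-rank resolutions appear in [AW, L, LW]. Thus, for matrices, the dimension count, the abstract existence of a duality and the trace identity below have known counterparts. Vasilescu [V] gave a Martinelli formula for commuting operators, which inverts an operator on the whole Koszul complex.

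**What is new.** We prove:

- an explicit, normalized residue formula at every isolated eigenvalue, valid also in infinite dimensions, with a kernel that separates over the $H_i$;
- recovery of all eigenvalues with their multiplicities from the optimal number of probes, and a two-sided pseudospectral inclusion;
- a quadrature bound independent of $n$, and an operation count whose exponent of $n$ is independent of $d$.

## 2. Results

Write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. For a $d\times d$ array with $F_{ij}\in\mathcal L(H_i)$, put
$$\operatorname{Det}(F_{ij})=\sum_{\rho\in \mathfrak S_d}\operatorname{sgn}\rho\;F_{1\rho(1)}\otimes\dots\otimes F_{d\rho(d)}.$$
For product vectors $a=\bigotimes a_i$ and $b=\bigotimes b_i$,
$$a^*\operatorname{Det}(F_{ij})\,b=\det(a_i^*F_{ij}b_i). \tag{3}$$

**The kernel.** For $s\ge0$ and $1\le i,j\le d$, define
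$$E_{i0}=P_i^*e^{-sP_iP_i^*},\qquad E_{ij}=\int_0^s e^{-uP_i^*P_i}(\partial_jP_i)^*e^{-(s-u)P_iP_i^*}\,du. \tag{4}$$
Let $k_j(z,s)$ be $\operatorname{Det}(E_{il})_{i,l=1}^d$ with column $j$ replaced by $(E_{i0})_i$. Locally uniformly in $z$, we have $\|k_j\|\le Cs^{d-1}e^{-s\sigma(z)^2}$. So
$$K_j(z)=\int_0^\infty k_j(z,s)\,ds$$
converges away from the eigenvalues. Let $\nu\in\mathbb C^d$ be the outer unit normal. For $g$ holomorphic near $\overline D$, scalar or $\mathcal L(H)$-valued, put
$$\mathcal R_D(g)=\frac1{2\pi^d}\int_{\partial D}g\sum_{j=1}^d\nu_jK_j\,dS. \tag{5}$$
For $d=1$ this is $\frac1{2\pi\mathrm i}\oint gP_1^{-1}dz$. For scalar $P_i$ it is the Bochner–Martinelli residue integral. Write $\mathcal R_\lambda$ when $D$ is a small ball about $\lambda$.

**Chains.** Fix $\lambda$. Multi-index subscripts on holomorphic functions denote Taylor coefficients at $\lambda$. A *right chain* is a finitely supported family $(x_\alpha)_{\alpha\in\mathbb N^d}$ in $H$, and a *left chain* is a finitely supported family $(y_\alpha)$ of bounded functionals on $H$, satisfying respectively
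$$\sum_\beta Q_{i,\beta}\,x_{\alpha+\beta}=0,\qquad \sum_\beta y_{\alpha+\beta}\,Q_{i,\beta}=0\qquad\text{for all }i,\alpha .$$
For $d=1$ these are Jordan chains read backwards. Define
$$P_{ij}(w,z)=\int_0^1\partial_jP_i(w+t(z-w))\,dt,\qquad \Delta=\operatorname{Det}(\partial_jP_i),$$
$$B(w,z)=\operatorname{Det}(P_{ij}(w,z))=\sum_{\alpha,\beta}B_{\alpha\beta}(w-\lambda)^\alpha(z-\lambda)^\beta .$$
Then $B(z,z)=\Delta(z)$. We pair chains by $\langle y,x\rangle=\sum_{\alpha,\beta}y_\alpha B_{\alpha\beta}x_\beta$.

**Theorem 1 (multiparameter Keldysh theorem).** *Let $g$ be scalar and holomorphic near $\overline D$.*

*(a) $\mathcal R_D(g)=\sum_{\lambda\in\Lambda}\mathcal R_\lambda(g)$. For matrices, $\mathcal R_\lambda(g)$ equals (2).*

*(b) The spaces of right and left chains at $\lambda$ have dimension $m_\lambda$, and their pairing is nondegenerate. For any dual bases $x^{(k)},y^{(k)}$,*
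$$\mathcal R_\lambda(g)=\sum_\alpha\frac{\partial^\alpha g(\lambda)}{\alpha!}\sum_{k=1}^{m_\lambda}x^{(k)}_\alpha\,y^{(k)}_0 .$$

*(c) There are commuting $m\times m$ matrices $T_1,\dots,T_d$ and bounded maps $V:\mathbb C^m\to H$ and $W:H\to\mathbb C^m$, independent of $g$, such that*
$$\mathcal R_D(g)=V\,g(T_1,\dots,T_d)\,W.$$
*The joint eigenvalues of $T$ are the points $\lambda\in\Lambda$, with multiplicities $m_\lambda$.*

*(d) The operator $\mathcal R_D(g\Delta)$ has finite rank and trace $\sum_\lambda m_\lambda g(\lambda)$.*

*(e) Let the columns of $X$ and $Y$ be bases of the right and left eigenspaces at $\lambda$. Then $m_\lambda=r_\lambda$ if and only if $Y^*\Delta(\lambda)X$ is invertible. In that case*
$$\mathcal R_\lambda(g)=g(\lambda)\,X\,(Y^*\Delta(\lambda)X)^{-1}Y^*.$$

The rank-one formula of [GT] is the matrix case of (e) with $m_\lambda=1$.

Next choose probes $Z_L,Z_R:\mathbb C^q\to H$ and an integer $h\ge m-1$. Form the moments and block Hankel matrices
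$$\mu_\alpha=Z_L^*\mathcal R_D(z^\alpha)Z_R,\qquad \mathsf H=(\mu_{\alpha+\beta})_{|\alpha|,|\beta|\le h},\qquad \mathsf H_j=(\mu_{\alpha+\beta+e_j})_{|\alpha|,|\beta|\le h}.$$

**Theorem 2 (recovery).** *Suppose $m\ge1$.*

*(a) $\operatorname{rank}\mathsf H=m$ if and only if, at every $\lambda\in\Lambda$, $Z_L^*$ is injective on the right eigenspace and $Z_R^*$ is injective on the left eigenspace. In that case, for a compact SVD $\mathsf H=U_1\Sigma U_2^*$, the matrices $\Sigma^{-1}U_1^*\mathsf H_jU_2$ are simultaneously similar to the $T_j$.*

*(b) This condition requires $q\ge\max_\lambda r_\lambda$. For every such $q$ it holds when the columns of $Z_L,Z_R$ are generic product vectors.*

*(c) Let $\tau(z)$ be the smallest singular value of the $m\times dm$ matrix $[z_1-T_1,\dots,z_d-T_d]$. There is a constant $C$, depending on the problem and on the choice of $T$, with $C^{-1}\tau\le\sigma\le C\tau$ on $\overline D$.*

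**Theorem 3 (cost).** *Let the $P_i$ be matrices of size at most $n$, and let $D=\{|\operatorname{Re}z_j|<1,\ |\operatorname{Im}z_j|<1\text{ for all }j\}$. Suppose that $P_i$ and a scalar $g$ are holomorphic on $2D$, with $\|\partial_jP_i\|\le L$ and $|g|\le1$ there. Suppose $\sigma\ge\delta>0$ on $\partial D$. For $0<\varepsilon<1/2$, put $\kappa=2+L/\delta$ and $\ell=\log(\kappa/\varepsilon)$.*

*For unit product vectors $a,b$, the number $a^*\mathcal R_D(g)b$ can be computed with error at most $\varepsilon\delta^{-d}$ from $O((\kappa\ell)^{2d-1})$ boundary nodes. Each node requires $d$ SVDs of size at most $n$, a further $O(n^3+n^2\ell^2)$ operations, and $O(n^2)$ storage.*

*Alternatively, suppose $\|P_i\|\le\omega\delta$ on $\partial D$, with $\omega\ge1$. Then at each node it suffices to access the matrices through $O(\omega^2\ell)$ products of $P_i$, $P_i^*$ and $(\partial_jP_i)^*$ with vectors.*

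*All implied constants depend only on $d$.*

The node count involves neither $n$ nor $\|P_i\|$. It is therefore unchanged when a differential operator is discretized more finely, provided $L/\delta$ stays bounded. Like the node count in [GT], it is exponential in $d$. We count exact operations, including scalar exponentials, and do not analyze rounding errors or the conditioning of $\mathsf H$.

*Remark.* For matrices, Cramer's rule gives another separable kernel: $\bigotimes\operatorname{adj}P_i$ times the scalar kernel of $(\det P_i)_i$. That kernel has no bound uniform in $n$. For $P_1=\operatorname{diag}(z_1,e^{z_2}I_{n-1})$ and $P_2=z_2$, the number $\kappa$ is independent of $n$, but that kernel grows linearly in $n$ at $(1,\mathrm i/2)\in\partial D$.

## 3. The boundary formula

For holomorphic operator- or vector-valued $A,C$, let $\mathcal R_D(A,C)$ be (5) with integrand $A(\sum_j\nu_jK_j)C$. Let $dv$ be Lebesgue measure.

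For smooth $\mathcal L(H_i)$-valued functions $F_i$, put $J(F)=\operatorname{Det}(\bar\partial_jF_i)$. Let $J_{ij}(F)$ be the same determinant with row $i$ replaced by the row having $F_i$ in position $j$ and zeros elsewhere.

For each $i$ we have $J(F)=\sum_j\bar\partial_jJ_{ij}(F)$. By (3) it suffices to check this for scalars, where the second derivatives cancel in pairs. The divergence theorem gives
$$\int_DA\,J(F)\,C\,dv=\frac12\int_{\partial D}A\sum_j\nu_jJ_{ij}(F)\,C\,dS. \tag{6}$$

Call a smooth tuple $G=(G_1,\dots,G_d)$ *exact at $z$* if, for some $l$, we have $G_l=P_l^{-1}$ near $z$. Then $J(G)=0$ near $z$.

Every compact set without eigenvalues admits a tuple that is exact at all its points. Indeed, take $G_i=\chi_iP_i^{-1}$, where the smooth function $\chi_i$ is $0$ on $\{\sigma_i\le\epsilon\}$ and $1$ on $\{\sigma_i\ge2\epsilon\}$, with $\epsilon$ small.

**Lemma 4.** *If $G$ is smooth near $\overline D$ and exact on $\partial D$, then*
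$$\mathcal R_D(A,C)=\pi^{-d}\int_DA\,J(G)\,C\,dv. \tag{7}$$
*Moreover,*
$$\mathcal R_D(AQ_i,C)=\mathcal R_D(A,Q_iC)=0. \tag{8}$$

*Proof.* Define
$$G_i^s=\int_0^sP_i^*e^{-uP_iP_i^*}\,du=\sum_{t\ge0}\frac{(-1)^ts^{t+1}}{(t+1)!}P_i^*(P_iP_i^*)^t.$$
Then $\partial_sG_i^s=E_{i0}$. Since $\bar\partial_j$ acts only on the factors $P_i^*$,
$$\bar\partial_jG_i^s=\sum_{l,l'\ge0}\frac{(-1)^{l+l'}s^{l+l'+1}}{(l+l'+1)!}(P_i^*P_i)^l(\partial_jP_i)^*(P_iP_i^*)^{l'}=E_{ij}. \tag{9}$$
The last equality follows by expanding the exponentials in (4).

We have $\partial_sJ(G^s)=\sum_iJ(G_1^s,\dots,E_{i0},\dots,G_d^s)$. Apply (6) to the $i$th term, using row $i$. For each $j$, the resulting terms $J_{ij}$ sum over $i$ to $k_j$, by expansion along column $j$. Integrating in $s$ and using $G^0=0$ gives
$$\mathcal R_D(A,C)=\lim_{s\to\infty}\pi^{-d}\int_DA\,J(G^s)\,C\,dv.$$

Next write
$$J(G^s)-J(G)=\sum_iJ(G_1^s,\dots,G_{i-1}^s,\;G_i^s-G_i,\;G_{i+1},\dots,G_d)$$
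and again apply (6) to the $i$th term, using row $i$. Near a given boundary point, choose $l$ with $G_l=P_l^{-1}$. The $l$th tensor factor of every boundary term is one of
$$E_{lj},\qquad G_l^s-G_l=-P_l^{-1}e^{-sP_lP_l^*},\qquad \bar\partial_jG_l=0.$$
Each decays exponentially in $s$, uniformly near the point. The other factors are $O(1+s)$. By compactness the boundary terms tend to zero, which proves (7).

Finally, $J(G)Q_i=J(G_1,\dots,G_iP_i-I,\dots,G_d)$. By exactness, the boundary term in (6) for row $i$ vanishes. The same argument applies to $Q_iJ(G)$, with $P_iG_i-I$. This proves (8). ∎

Choose $G$ exact on $\overline D$ minus small open balls about the points of $\Lambda$. Then (7) gives $\mathcal R_D=\sum_\lambda\mathcal R_\lambda$. In particular $\mathcal R_\lambda$ is independent of the small radius, so it is defined on germs.

**Lemma 5.** *For matrices, $\mathcal R_\lambda(g)$ equals (2), and $\operatorname{tr}\mathcal R_\lambda(\Delta)=m_\lambda$.*

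*Proof.* Let $p=(\det P_i)_i$, with Jacobian matrix $p'$. We use two standard facts [GH, §§5.1–5.2]. Near $\lambda$, the map $p$ is a branched covering of degree $m_\lambda$ over a small polydisc $\{|x_i|<\epsilon\}$. Also, the integral (2) is unchanged if its cycle is replaced by $\{|p_i|^2=t_i\}$ with small $t_i>0$.

Take a smooth $\chi$ that is $0$ near $0$ and $1$ on $[\epsilon^2,\infty)$. For small $\epsilon$, the tuple $G_i=\chi(|p_i|^2)P_i^{-1}$ is exact on the boundary of a fixed small ball about $\lambda$. Since $\bar\partial_jG_i=\chi'(|p_i|^2)\,\overline{\partial_jp_i}\,\operatorname{adj}P_i$,
$$J(G)=\prod_i\chi'(|p_i|^2)\;\overline{\det p'}\;\bigotimes_i\operatorname{adj}P_i .$$
Substitute $x=p(z)$ in (7) and use polar coordinates. This writes $\mathcal R_\lambda(g)$ as the average of the integrals (2) over $\{|p_i|^2=t_i\}$ against $\prod_i\chi'(t_i)\,dt_i$. This measure has total mass one, which proves the first claim.

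Jacobi's formula gives
$$\operatorname{tr}\Big(\Delta\bigotimes_i\operatorname{adj}P_i\Big)=\det\big(\operatorname{tr}(\partial_jP_i\operatorname{adj}P_i)\big)=\det p'.$$
Hence $\operatorname{tr}\mathcal R_\lambda(\Delta)=\pi^{-d}\int\prod_i\chi'(|p_i|^2)\,|\det p'|^2\,dv=m_\lambda$. ∎

This proves Theorem 1(a).

## 4. The Keldysh theorem

In the local arguments we translate so that $\lambda=0$.

### 4.1 A division formula

We use Andersson's method of weights and Hefer forms [A1, A2]. Fix $w$. Let $\iota$ be contraction with $2\pi\mathrm i\sum_j(z_j-w_j)\partial/\partial z_j$, and put $\nabla=\iota-\bar\partial$. This is an antiderivation with $\nabla^2=0$.

The representation formula [A1, Proposition 3.1] gives the following. If $\gamma=\gamma_{0,0}+\dots+\gamma_{d,d}$ is a smooth compactly supported form, graded by bidegree, and $\nabla\gamma=0$, then
$$\int\gamma_{d,d}=\gamma_{0,0}(w). \tag{10}$$
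The usual normalization $\gamma_{0,0}(w)=1$ is removed by linearity. Applying functionals extends (10) to Banach-valued forms.

**Lemma 6.** *For each holomorphic germ $f$ with values in $H$ or $\mathcal L(H)$, there are holomorphic germs $f_i$ such that*
$$f(w)=\mathcal R_0(B(w,\cdot),f)+\sum_iQ_i(w)f_i(w).$$

*Proof.* Work in a small ball $|z|<r$, with $|w|<r/2$. Choose $G$ exact on $r/2\le|z|\le r$. Choose a smooth $\chi$ compactly supported in the ball and equal to $1$ on $|z|\le r/2$. Put
$$\beta=\frac1{2\pi\mathrm i}\,\frac{\sum_j\bar z_j\,dz_j}{\sum_j\bar z_j(z_j-w_j)},\qquad u=\sum_{k=0}^{d-1}\beta\wedge(\bar\partial\beta)^k,\qquad \gamma_0=\chi-\bar\partial\chi\wedge u.$$
On $|z|\ge r/2$ we have $\iota\beta=1$ and $\iota\bar\partial\beta=0$. Also $(\bar\partial\beta)^d=\iota(\beta\wedge(\bar\partial\beta)^d)=0$ for degree reasons. Thus $\nabla u=1$ and $\nabla\gamma_0=0$. The form $\gamma_0$ is holomorphic in $w$.

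Let $\phi_i=\frac1{2\pi\mathrm i}\sum_jP_{ij}(w,z)\,dz_j$, so that $\iota\phi_i=P_i(z)-P_i(w)$. Set
$$\gamma_i=I-\nabla(\phi_iG_i)=P_i(w)G_i+\gamma_i',\qquad \gamma_i'=I-P_i(z)G_i+\bar\partial(\phi_iG_i).$$
Each $\gamma_i$ is $\nabla$-closed, and its $(0,0)$ part equals $I$ at $z=w$. By (10),
$$f(w)=\int\gamma_0\wedge(\gamma_1\otimes\dots\otimes\gamma_d)\,f,$$
where operator coefficients are tensored and forms are wedged.

Expand the product. Every term except $\gamma_1'\otimes\dots\otimes\gamma_d'$ has some $Q_i(w)$ as a left factor. These terms contribute $\sum_iQ_i(w)f_i(w)$ with $f_i$ holomorphic.

The remaining term vanishes wherever $G$ is exact, so it is supported where $\gamma_0=1$. Since $d\bar z_j\wedge dz_j$ is $2\mathrm i$ times area measure, its top-degree part is
$$\bigotimes_i\Big(\frac1{2\pi\mathrm i}\sum_{j,k}P_{ij}\,\bar\partial_kG_i\;d\bar z_k\wedge dz_j\Big)=\pi^{-d}B(w,z)\,J(G)\,dv.$$
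Now apply (7). ∎

### 4.2 The local realization

Let $\mathcal O(H)$ be the space of $H$-valued holomorphic germs at $0$, and put
$$M=\mathcal O(H)\Big/\sum_iQ_i\,\mathcal O(H).$$
By (1), multiplication by $(\bigotimes_i\Phi_i)^{-1}$ identifies $M$ with the corresponding quotient for the system $(S_i\oplus I)$. There every tensor component involving an identity block is killed. So $M$ is isomorphic, as an $\mathcal O_0$-module, to the quotient for the matrix system $(S_i)$.

By Cramer's rule, each $p_i$ annihilates this finitely generated module. The $p_i$ have an isolated common zero. Hence $M$ is finite-dimensional and is annihilated by all monomials of sufficiently high degree.

Let $N_j$ be multiplication by $z_j$ on $M$. These operators commute and are nilpotent. Define
$$W:H\to M,\quad Wx=[x],\qquad\qquad V:M\to H,\quad V[f]=\mathcal R_0(I,f).$$
The map $V$ is well defined by (8). Taylor expansion gives the finite sums
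$$[f]=\sum_\alpha N^\alpha Wf_\alpha,\qquad \mathcal R_0(A,f)=\sum_\alpha A_\alpha VN^\alpha[f]. \tag{11}$$
In particular,
$$\mathcal R_0(g)=Vg(N)W. \tag{12}$$
Take classes in Lemma 6 and apply (11). We obtain the key identity
$$\sum_{\alpha,\beta}N^\alpha W B_{\alpha\beta}VN^\beta=I_M. \tag{13}$$
It shows that $\xi\mapsto(VN^\alpha\xi)_\alpha$ is injective. Each $VN^\alpha W=\mathcal R_0(z^\alpha)$ is bounded and $M$ is finite-dimensional, so $W$ is bounded.

### 4.3 Proof of Theorem 1(b)–(e)

**Parts (c) and (d).** Since $\Delta(z)=B(z,z)$, formula (11) gives
$$\mathcal R_0(g\Delta)=\sum_{\alpha,\beta}B_{\alpha\beta}VN^\beta g(N)N^\alpha W.$$
This operator has finite rank. By cyclicity of the trace and (13), its trace is $\operatorname{tr}g(N)=g(0)\dim M$.

Apply this to the matrix system $(S_i)$ with $g=1$. Lemma 5 gives $\dim M=m_\lambda$. Summing over $\Lambda$ proves (d). For (c), take the direct sum of the realizations (12), with $T_j=\lambda_j+N_j$ on the block belonging to $\lambda$.

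**Part (b).** A finitely supported family $(y_\alpha)$ of bounded functionals is a left chain exactly when $f\mapsto\sum_\alpha y_\alpha f_\alpha$ annihilates every $Q_i\mathcal O(H)$. By (11), the map
$$\psi\mapsto(\psi N^\alpha W)_\alpha$$
is therefore an isomorphism from the dual of $M$ onto the left chains. So the left chains have dimension $m_\lambda$.

Taking adjoints identifies right chains with left chains of the system $P_i(\bar z)^*$. That system has local determinants $\overline{p_i(\bar z)}$ and hence the same multiplicity. So the right chains also have dimension $m_\lambda$.

For $\xi=[f]$, formulas (8) and (11) give
$$\sum_\beta Q_{i,\beta}VN^{\alpha+\beta}\xi=\mathcal R_0(Q_i,z^\alpha f)=0.$$
Thus the injective map $\xi\mapsto(VN^\alpha\xi)_\alpha$ takes values in the right chains, and it is onto by dimension.

By (13), the pairing of the chains of $\psi$ and $\xi$ is $\psi\xi$, which is nondegenerate. Dual bases satisfy $\sum_k\xi_k\psi_k=I_M$, so $\sum_kx_\alpha^{(k)}y_0^{(k)}=VN^\alpha W$. Together with (12), this proves (b).

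**Part (e).** The chain of $N_j\xi$ is the chain of $\xi$ shifted by $e_j$. Chains supported at $\alpha=0$ are exactly the elements of $\bigcap_i\ker Q_i(0)$, which is the right eigenspace. The same reasoning applies on the left. We obtain:

**(E)** *$V$ maps $\bigcap_j\ker N_j$ bijectively onto the right eigenspace. The map $\psi\mapsto(\psi W)^*$ sends $\{\psi:\psi N_j=0\text{ for all }j\}$ bijectively onto the left eigenspace.*

Hence $m_\lambda=r_\lambda$ if and only if all $N_j=0$. On the eigenspaces the pairing has matrix $Y^*\Delta(0)X$. If all $N_j=0$, this is the whole pairing. It is then invertible, and (b) gives the stated formula.

Otherwise, choose $\alpha\ne0$ of maximal length with $N^\alpha\ne0$, and a nonzero $\xi$ in the range of $N^\alpha$. Then $N_j\xi=0$ for all $j$. Also $\psi\xi=0$ whenever $\psi N_j=0$ for all $j$. So $Y^*\Delta(0)X$ is singular. ∎

## 5. Proof of Theorem 2

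**Part (a).** We combine (E) with the Ho–Kalman and Hautus arguments of realization theory. By Theorem 1(c), $\mathsf H=\mathsf O\mathsf C$ and $\mathsf H_j=\mathsf OT_j\mathsf C$. Here $\mathsf O$ has block rows $Z_L^*VT^\alpha$ and $\mathsf C$ has block columns $T^\beta WZ_R$. So $\operatorname{rank}\mathsf H=m$ exactly when $\mathsf O$ is injective and $\mathsf C$ is surjective.

Put $\mathcal K_{-1}=\mathbb C^m$ and $\mathcal K_t=\bigcap_{|\alpha|\le t}\ker(Z_L^*VT^\alpha)$. Then
$$\mathcal K_{t+1}=\{\xi\in\mathcal K_0:T_j\xi\in\mathcal K_t\text{ for all }j\}.$$
The sequence therefore decreases strictly until it becomes constant, which happens by $t=m-1$. Thus $\ker\mathsf O$ is the largest $T$-invariant subspace of $\mathcal K_0$. It is nonzero exactly when $\mathcal K_0$ contains a joint eigenvector. By (E), this means that $Z_L^*$ is not injective on some right eigenspace. The argument for $\mathsf C$ is dual.

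If the rank is $m$, then $\Sigma=(U_1^*\mathsf O)(\mathsf CU_2)$ is a product of invertible matrices. Hence
$$\Sigma^{-1}U_1^*\mathsf H_jU_2=(\mathsf CU_2)^{-1}T_j(\mathsf CU_2).$$

**Part (b).** Injectivity requires $q\ge r_\lambda$. For such $q$, it follows from the nonvanishing of one $r_\lambda\times r_\lambda$ minor. Up to conjugation, this minor is a polynomial in finitely many coordinates of the factors of the probes. It is not identically zero, because each eigenspace has an orthonormal basis of product vectors. There are finitely many such conditions, so they hold simultaneously for generic factors.

**Part (c).** Taking infima over unit functionals, we have
$$\sigma(z)^2=\inf_y\sum_i\|yQ_i(z)\|^2,\qquad \tau(z)^2=\min_\psi\sum_j\|\psi(z_j-T_j)\|^2.$$
For the first formula, use $\|yQ_i\|\ge\sigma_i\|y\|$ and test on product functionals.

Both functions are continuous, and on $\overline D$ both vanish exactly on $\Lambda$. So it suffices to compare them near one eigenvalue, say $0$. A similarity changes $\tau$ by bounded factors, and the other blocks are bounded below near $0$. We may therefore replace $T$ by the local tuple $N$. Put $\Xi(z)=\sum_{\alpha,\beta}z^\alpha B_{\alpha\beta}VN^\beta$.

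Let $\psi$ attain $\tau=\tau(z)$. For each $\alpha$, telescoping gives $z^\alpha\psi=\psi N^\alpha+O(\tau)$. Choose $t$ with $N^\alpha=0$ whenever $|\alpha|=t$. Then $|z|^t=O(\tau)$. Taylor's theorem now gives
$$\psi F(z)=\psi\sum_\alpha N^\alpha F_\alpha+O(\tau)$$
for each holomorphic germ $F$ of operators into $M$.

Put $y=\psi W$. Taking $F=WQ_i$ and using (11) gives $yQ_i(z)=O(\tau)$. Taking $F=W\Xi$ and using (13) gives $y\,\Xi(z)=\psi+O(\tau)$. So $\|y\|$ is bounded below near $0$, and $\sigma=O(\tau)$.

Conversely, Lemma 6 with $f=I$ writes $I-\Xi W$ in the form $\sum_iQ_if_i$. By (13), $[\Xi\xi]=\xi$ for $\xi\in M$. Hence every column of $\Xi(z)(z_j-N_j)$ has class zero, so this operator has the same form.

For small $z\ne0$, choose a unit $y$ with $\|yQ_i(z)\|\le2\sigma$ for all $i$, and put $\psi=y\,\Xi(z)$. Then $\psi(z_j-N_j)=O(\sigma)$ and $\psi W=y+O(\sigma)$. So $\|\psi\|$ is bounded below, and $\tau=O(\sigma)$. ∎

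## 6. Proof of Theorem 3

Replacing every $P_i$ by $P_i/\delta$ multiplies $\mathcal R_D$ by $\delta^d$. So assume $\delta=1$ and $L\le\kappa$. Take all factors $a_i,b_i$ to be unit vectors. In this section constants depend only on $d$.

We use the standard Gauss quadrature bound [T, Theorem 19.3]. Suppose $f$ is holomorphic and bounded by $M_0$ inside the ellipse with foci $\pm1$ and semiaxis sum $R>1$. Then the $(p+1)$-point Gauss rule on $[-1,1]$, with $p\ge1$, has error at most
$$\frac{64}{15}\,\frac{M_0R^{-2p}}{R^2-1}. \tag{14}$$

**Step 1: analytic continuation of the kernel.** Define $K_j(z,w)$ by evaluating all adjointed factors in (4) at $w$ and all other factors at $z$. Thus $K_j(z,z)=K_j(z)$. Suppose that $z,w\in2D$ satisfy
$$\sigma(w)\ge\tfrac12,\qquad \|P_i(z)-P_i(w)\|\le\eta:=\frac1{4\sqrt d}\quad\text{for all }i. \tag{15}$$
We claim that the integral defining $a^*K_j(z,w)b$ converges uniformly under (15), and that
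$$|a^*K_j(z,w)b|\le C\kappa^{d-1}. \tag{16}$$

Write $A=P_i(z)$, $\tilde A=P_i(w)^*$ and $\theta_i=\sigma_i(w)^2/4-\eta^2/2$. For $x(s)=e^{-sA\tilde A}x(0)$,
$$\frac d{ds}\|x\|^2=-2\operatorname{Re}\langle\tilde Ax,A^*x\rangle\le-\|\tilde Ax\|^2+\eta^2\|x\|^2\le-\tfrac12\|\tilde Ax\|^2-2\theta_i\|x\|^2.$$
Multiplying by $e^{2\theta_is}$ and integrating gives
$$\|e^{-sA\tilde A}\|\le e^{-\theta_is},\qquad \int_0^\infty e^{2\theta_is}\|E_{i0}b_i\|^2\,ds\le2.$$
The same computation, with $\|\tilde A^*x\|$ in place of $\|\tilde Ax\|$, gives $\|e^{-s\tilde AA}\|\le e^{-\theta_is}$. Hence $\|E_{ij}\|\le Lse^{-\theta_is}$ for $j\ge1$.

An individual $\theta_i$ may be negative, but $\sum_i\theta_i\ge1/32$. By (3), each of the $d!$ terms of $a^*k_jb$ is bounded, for some $i$, by
$$L^{d-1}\big(e^{\theta_is}\|E_{i0}b_i\|\big)\,s^{d-1}e^{-s/32}.$$
Cauchy–Schwarz in $s$ proves (16) and the uniform convergence.

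**Step 2: quadrature on the boundary.** The boundary consists of $4d$ faces, each a copy of $[-1,1]^{2d-1}$. On each face the integrand is a constant times $g\,a^*K_jb$, for one $j$.

Fix all real coordinates on a face except one, and write the point as $z_0+te$, where $e=e_k$ or $e=\mathrm ie_k$. For complex $t$, put $z=z_0+te$ and $w=z_0+\bar te$. Then $P_i(z)$, $P_i(w)^*$ and $\partial_jP_i(w)^*$ are holomorphic in $t$.

Suppose $t$ is within $\rho=1/(8\sqrt d\,\kappa)$ of $[-1,1]$. Then
$$\sigma(w)\ge1-\sqrt dL\rho,\qquad \|P_i(z)-P_i(w)\|\le2L\rho,$$
so (15) holds. Therefore $g(z)\,a^*K_j(z,w)b$ is holomorphic in $t$ and bounded by $C\kappa^{d-1}$ on this neighbourhood. The neighbourhood contains the ellipse with $R=1+\rho$.

Gauss weights are positive and sum to $2$, so we can apply (14) one coordinate at a time. The tensor rule has error at most $C\kappa^d(1+\rho)^{-2p}$. This is at most $\varepsilon/2$ for some $p=O(\kappa\ell)$, which gives the node count. It remains to compute $a^*K_jb$ at each node with error $c\varepsilon$, for a small constant $c$.

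**Step 3: the integral in $s$.** Fix a node $z\in\partial D$. The functions (4) are entire in $s$. For $|\arg s|\le\pi/4$ and $j\ge1$, the spectral theorem gives
$$\|E_{ij}\|\le L|s|e^{-\sigma_i^2\operatorname{Re}s},\qquad \|E_{i0}\|\le(\operatorname{Re}s)^{-1/2}e^{-\sigma_i^2\operatorname{Re}s/2}.$$
Hence, in this sector,
$$|a^*k_jb|\le C\kappa^{d-1}|s|^{d-3/2}e^{-\operatorname{Re}s/2}.$$
With error $c\varepsilon/2$ we may restrict the integral to $[s_0,s_1]$, where $\log(1/s_0)=O(\ell)$ and $s_1=O(\ell)$.

Split this range into $O(\ell)$ dyadic intervals. For each interval, the rescaled ellipse with $R=2$ lies in the sector. By (14), the error on that interval is at most $C\kappa^{d-1}4^{-p}$. So $O(\ell)$ points per interval suffice, giving $O(\ell^2)$ values of $s$ in all.

**Step 4: evaluation.** At the node, compute SVDs $P_i=U_i\Sigma_iV_i^*$, with singular values $\varsigma_{ik}$. Form $C_{ij}=V_i^*(\partial_jP_i)^*U_i$, at cost $O(n^3)$. Then
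$$V_i^*E_{i0}U_i=\Sigma_ie^{-s\Sigma_i^2},\qquad (V_i^*E_{ij}U_i)_{kl}=(C_{ij})_{kl}\int_0^se^{-u\varsigma_{ik}^2-(s-u)\varsigma_{il}^2}\,du.$$
The last integral is elementary. For each $s$, all the scalars $a_i^*E_{ij}b_i$ therefore cost $O(n^2)$ operations. By (3), $a^*k_jb$ is a $d\times d$ determinant of these scalars. This gives the stated operation and storage counts. No vector in $H$ is ever formed.

For the alternative, truncate (9) at $l+l'\le p$, and truncate the exponential series of $E_{i0}$ at order $p$. For $s\le s_1$, each error is at most
$$(\omega+Ls_1)\sum_{t>p}\frac{(\omega^2s_1)^t}{t!}\le(\omega+Ls_1)\,2^{-p},$$
provided $p\ge2e\omega^2s_1$. The entries themselves are bounded by $\omega+Ls_1$. So the error in the computed $s$-integral is at most $Cs_1(\omega+Ls_1)^d2^{-p}$, and some $p=O(\omega^2\ell)$ suffices.

The truncated sums are linear combinations of inner products. These involve only the vectors $(P_i^*P_i)^la_i$ and $(P_iP_i^*)^lb_i$ for $l\le p$, and the images of the latter under $P_i^*$ and $(\partial_jP_i)^*$. They require $O(p)$ matrix–vector products. ∎

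## References

[A1] M. Andersson, Integral representation with weights I, *Math. Ann.* 326 (2003), 1–18.

[A2] M. Andersson, Integral representation with weights II, division and interpolation, arXiv:math/0511238.

[AW] M. Andersson and E. Wulcan, Residue currents with prescribed annihilator ideals, *Ann. Sci. École Norm. Sup.* 40 (2007), 985–1007.

[B] W.-J. Beyn, An integral method for solving nonlinear eigenvalue problems, *Linear Algebra Appl.* 436 (2012), 3839–3863.

[BEG] L. Balicki, M. Embree and S. Gugercin, A parametric Keldysh decomposition, arXiv:2601.01553.

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[GK1] L. Grunenfelder and T. Košir, An algebraic approach to multiparameter spectral theory, *Trans. Amer. Math. Soc.* 348 (1996), 2983–2998.

[GK2] L. Grunenfelder and T. Košir, Geometric aspects of multiparameter spectral theory, *Trans. Amer. Math. Soc.* 350 (1998), 2525–2546.

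[GS] I. Gohberg and E. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR-Sb.* 13 (1971), 603–625.

[GT] E. Graf and A. Townsend, A contour method for multiparameter eigenvalue problems, arXiv:2609.24943.

[L] R. Lärkäng, Explicit versions of the local duality theorem in $\mathbb C^n$, arXiv:1510.01965.

[LW] R. Lärkäng and E. Wulcan, Residue currents and fundamental cycles, arXiv:1505.07289; Residue currents and cycles of complexes of vector bundles, arXiv:1806.06782.

[MM] R. Mennicken and M. Möller, *Non-Self-Adjoint Boundary Eigenvalue Problems*, North-Holland, 2003.

[T] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM, 2013.

[V] F.-H. Vasilescu, A Martinelli type formula for the analytic functional calculus, *Rev. Roumaine Math. Pures Appl.* 23 (1978), 1587–1605.
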